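\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\floor#1{\lfloor #1 \rfloor}
\def\ceil#1{\lceil #1 \rceil}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gs}{\overline{g}}
\newcommand{\gi}{\underline{g}}

\title[Sharp large deviations for a model of $X+Y\to 2X$]{Sharp large deviations of the front in a one dimensional model of $X+Y\to 2X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'erard and Ram\'{\i}rez proved a large deviations principle for the front of the $X+Y\to2X$ process on $\Z$ with immobile $Y$ particles, for initial conditions of subexponential growth. We show that a large deviations principle holds if and only if the initial condition has a finite exponential growth rate, and we express the rate function in terms of their function $I$. We then compute the speedup probabilities up to a factor $1+o(1)$. For a class of initial conditions containing theirs, the estimate is uniform over all velocities in $[v,+\infty)$, where $v$ is the typical one. Finally, $I$ is real analytic and strictly convex on $(v,+\infty)$ and smooth on $[v,+\infty)$, while its Taylor series at $v$ diverges, with Gevrey order exactly two.
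\end{abstract}

\maketitle

\section{Introduction}

This paper is about a particle system on $\Z$ known as the stochastic combustion process, or continuous time frog model. Particles of type $X$ perform independent simple symmetric random walks with total jump rate $2$, and particles of type $Y$ are immobile. At time zero there are $\eta(x)<+\infty$ particles of type $X$ at each $x\le0$, with $\eta\not\equiv0$, and $a\ge1$ particles of type $Y$ at each $x\ge1$. The $Y$ particles of a site become $X$ particles at the first visit of an $X$ particle. The {\it front} $r_t$ is the largest site converted by time $t$, with $r_0=0$. Our only standing assumption on $\eta$ is that $r_t$ is a.s.\ finite for every $t$.

If $\sum_{x\le0}e^{\vartheta x}\eta(x)<+\infty$ for a small enough $\vartheta>0$, there are constants $0<v,\sigma^2<+\infty$, depending only on $a$, such that
\begin{equation}\label{e:lln}
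r_t/t\to v\quad\text{a.s.},
\end{equation}
and $(r_t-vt)/\sqrt t$ is asymptotically centered Gaussian with variance $\sigma^2$ (see \cite{RamSid,ComQuaRam}). B\'erard and Ram\'{\i}rez \cite[Theorem 1]{BerRam} studied large deviations under the following condition.

\medskip
\noindent{\bf Assumption (G).} $\sum_{x\le0}e^{\vartheta x}\eta(x)<+\infty$ for every $\vartheta>0$.
\medskip

\noindent They proved that $r_t/t$ then satisfies a large deviations principle with speed $t$. The rate function $I$ does not depend on $\eta$. It vanishes on $[0,v]$ and is positive, convex and increasing on $(v,+\infty)$. They also gave examples violating {\bf(G)} for which this conclusion fails.

Later work has dealt mostly with slowdowns. For the discrete time model, Can, Kubota and Nakajima found the logarithmic asymptotics of the slowdown probabilities, in dimension one \cite{CanKubNak1} and in higher dimensions \cite{CanKubNak2}, where bounds on both tails had been given by Kubota \cite{Kub}. As far as we know, the theorem of \cite{BerRam} is still the most precise result on speedups in dimension one. We improve it in three respects.

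The first concerns the initial condition. Let $H(k):=\sum_{x=-k}^0\eta(x)$ and
$$\gi:=\liminf_{k\to+\infty}k^{-1}\log H(k),\qquad \gs:=\limsup_{k\to+\infty}k^{-1}\log H(k),$$
so that {\bf(G)} means $\gs=0$. Let
$$\Lambda(\vartheta):=2(\cosh\vartheta-1),\qquad u(\vartheta):=\Lambda(\vartheta)/\vartheta,\qquad u(0):=0,\quad u(+\infty):=+\infty .$$
For $0\le u\le v$ put $b_u:=v$. For $u>v$, let $b_u$ be the unique solution $b>u$ of $I(b)=(b-u)I'(b)$. Derivatives of $I$ exist by Theorem~\ref{t:reg} below, and at $v$ they are always taken from the right.

\begin{theorem}\label{t:ldp}{\bf Criterion for the large deviations principle.}
The laws of $r_t/t$ satisfy a large deviations principle on $[0,+\infty)$ with speed $t$, for some rate function with values in $[0,+\infty]$, if and only if $\gi=\gs<+\infty$. In that case, with $u:=u(\gs)$, the rate function is
$$I_u(b):=\begin{cases}+\infty,& 0\le b<u,\\ I'(b_u)\,(b-u),& u\le b\le b_u,\\ I(b),& b\ge b_u.\end{cases}$$
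In particular, the principle holds with rate function $I$ if and only if {\bf(G)} holds.
\end{theorem}

The second result replaces logarithmic asymptotics by exact ones. Let $\varphi$ be the standard Gaussian density and, for $\beta\ge0$,
$$\Psi(\beta):=\int_0^{+\infty}e^{-\beta y}\varphi(y)\,dy=e^{\beta^2/2}\int_\beta^{+\infty}\varphi(y)\,dy .$$

\begin{theorem}\label{t:sharp}{\bf Exact speedup asymptotics.}
Assume $\gs<+\infty$ and let $u:=u(\gs)$. If $u<v$, as is the case under {\bf(G)}, let $\cB:=[v,+\infty)$. Otherwise let $\cB:=[b',+\infty)$ for any $b'>b_u$. There is a continuous function $h_\eta:\cB\to(0,+\infty)$ such that, as the integer $n$ goes to infinity, uniformly over all $t>0$ with $b:=n/t\in\cB$,
\begin{equation}\label{e:sharp}
\P(r_t\ge n)=(1+o(1))\,h_\eta(b)\,\Psi\left(\Big(I'(b)-\frac{I(b)}b\Big)\sqrt{\frac t{I''(b)}}\,\right)e^{-tI(b)} .
\end{equation}
If $u<v$, then $h_\eta(v)=1$.
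\end{theorem}

When $n/t$ tends to a limit larger than $v$, the prefactor in \eqref{e:sharp} is asymptotic to a constant times $t^{-1/2}$, as in the theorem of Bahadur and Ranga Rao \cite{BahRao}. When $n/t\to v$, the formula covers the Gaussian regime and all moderate deviations to the right. It remains valid when $n/t\to+\infty$. For i.i.d.\ sums, a unified formula of this kind is due to H\"oglund \cite{Hog}. The restriction on $\cB$ is needed: if $\gi=\gs$ and $u>v$, Theorem~\ref{t:ldp} shows that \eqref{e:sharp} fails on $(v,b_u)$.

\begin{theorem}\label{t:reg}{\bf Regularity of the rate function.}
\begin{itemize}
\item[(a)] The function $I$ is real analytic on $(v,+\infty)$ and of class $C^\infty$ on $[v,+\infty)$, where $I''>0$. Moreover, $I'(v)=0$ and $I''(v)=\sigma^{-2}$.
\item[(b)] There is $C$ such that $|I^{(k)}(v)|\le C^k(k!)^2$ for all $k\ge1$, and
$$\limsup_{k\to+\infty}\frac{\log|I^{(k)}(v)|}{k\log k}=2 .$$
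In particular, the restriction of $I$ to $(v,+\infty)$ has no analytic continuation across $v$.
\end{itemize}
\end{theorem}

Part (b) shows that the subexponential cost of slowdowns leaves a trace on the speedup side. The Cram\'er series of i.i.d.\ variables with stretched exponential tails diverges for a similar reason (see \cite{ErcJanUel} for that setting). We do not obtain a closed formula for $I$, nor exact asymptotics for slowdowns or on the affine part of $I_u$.

The proofs rest on a renewal structure. The one built by Comets, Quastel and Ram\'{\i}rez \cite{ComQuaRam} has polynomial tails, which led the authors of \cite{BerRam} to work with a biased model. We keep from \cite{ComQuaRam} the idea of separating old and new particles by a line in space-time. We apply it to hitting times, in the manner of the cone points of Ornstein--Zernike theory \cite{CamIof,IofVel}. The resulting pieces have exponential tails under every positive exponential tilt, and stretched exponential tails uniformly over all tilts, zero included. To prove this, we condition on the optimal chain of infections. This chain must change particle a linear number of times. The conditioning can only slow down the walks that the chain does not use, so that one of these changes is a renewal point with overwhelming probability.

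The passage from such tail estimates to analyticity, by the implicit function theorem, is standard. See \cite{IofVel}, and \cite{PetZei,Yil} for random walks in random environment. Exact asymptotics for renewal reward processes with exponential moments can be found in \cite{Chi}. Here these moments are lost as $b\to v$, so we give a direct argument. The lower bound in Theorem~\ref{t:reg} (b) adapts the use of Hermite polynomials to bound moments of stopped Brownian motion \cite{Dav}.

Section~\ref{s:constr} sets up the hitting times. In Section~\ref{s:ldp} we prove Theorem~\ref{t:ldp} and Theorem~\ref{t:reg} (a), using the results of Section~\ref{s:speedup}. That section contains the renewal structure and the proof of Theorem~\ref{t:sharp}. Theorem~\ref{t:reg} (b) is proved in Section~\ref{s:sing}, with two lemmas on power series left to an appendix.

\section{Construction and first estimates}\label{s:constr}

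The letters $c,C$ denote positive finite constants that may change from line to line. They never depend on $n$, $t$, or the Laplace parameter $\lambda$. We write $f\asymp g$ for $cg\le f\le Cg$. By {\it Harris' inequality} we mean that two increasing events of a countable family of independent real random variables are positively correlated \cite{EsaProWal}.

\subsection{Hitting times}

Let $\theta=\theta(\lambda)$ be the inverse of $\Lambda$ on $[0,+\infty)$, and let $\xi$ be the time a walk needs to go from $0$ to $1$. Recall that $\xi$ has a density bounded below by $e^{-2s}$, that $\P(\xi>s)\sim(\pi s)^{-1/2}$, and that
\begin{equation}\label{e:xi}
\E e^{-\lambda\xi}=e^{-\theta(\lambda)},\qquad 1+\lambda\le e^{\theta(\lambda)}\le2+\lambda .
\end{equation}
Let $(\Sigma_d)_{d\ge1}$ be the partial sums of independent copies of $\xi$. Then
\begin{equation}\label{e:chernoff}
\P(\Sigma_d\le s)\le e^{\Lambda(\vartheta)s-\vartheta d}\quad(\vartheta\ge0),\qquad \P(\Sigma_d\le s)\le e^{-d^2/(8s)}\quad(s\ge d),
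\end{equation}
the second bound coming from $\vartheta=d/(4s)$. With Harris' inequality this gives, for every $K\ge1$,
\begin{equation}\label{e:line}
\P(\Sigma_d>Kd\text{ for all }d\ge1)>0 .
\end{equation}

Let $\xi(x,i,z)$, for $0\le x<z$ and $1\le i\le a$, be independent copies of $\xi$. The time that the $i$-th particle born at $x$ needs to reach $y>x$ is
$$A(x,i,y):=\sum_{x<z\le y}\xi(x,i,z).$$
A {\it relay} from $x$ to $y$ with $k$ {\it legs} is a sequence $x=x_0<\dots<x_k=y$ with labels $i_0,\dots,i_{k-1}\in\{1,\dots,a\}$. Its duration is $\sum_jA(x_j,i_j,x_{j+1})$, which has the law of $\Sigma_{y-x}$. Let $T(x,y)$ be the smallest duration of a relay from $x$ to $y$, with $T(x,x):=0$. It depends only on the particles born in $[x,y)$, it is non-decreasing in $y$, and $T(x,z)\le T(x,y)+T(y,z)$.

Let $U(y)$ be the infimum of the hitting times of $y\ge1$ by the initial particles, whose walks are independent of the $\xi(x,i,z)$. As in \cite[Proposition 2]{BerRam}, the front is given by
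\begin{equation}\label{e:rep}
\{r_t\ge n\}=\{T_\eta(n)\le t\},\qquad T_\eta(n):=\min_{1\le y\le n}\,[U(y)+T(y,n)],
\end{equation}
and this serves as its definition for arbitrary $\eta$. The times $T(0,\cdot)$ correspond to $a$ initial particles at the origin. Hence, by \eqref{e:lln},
\begin{equation}\label{e:llnT}
T(0,n)/n\to\mu:=1/v\quad\text{a.s.}
\end{equation}

\subsection{Laplace transforms}

\begin{lemma}\label{l:gamma}
For $\lambda\ge0$, the limit $\gamma=\gamma(\lambda):=-\lim_nn^{-1}\log\E e^{-\lambda T(0,n)}$ exists, and $\E e^{-\lambda T(0,n)}\le e^{-\gamma n}$ for all $n$. The function $\gamma$ is concave, continuous and non-decreasing, and
\begin{itemize}
\item[(i)] $0\le\gamma\le\mu\lambda$ and $\theta-\log(a+1)\le\gamma\le\theta$, so that $e^{\gamma}\asymp1+\lambda$;
\item[(ii)] $\inf_{\lambda\ge\lambda_0}(\theta(\lambda)-\gamma(\lambda))>0$ for every $\lambda_0>0$.
\end{itemize}
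\end{lemma}

\begin{proof}
The sequence $\E e^{-\lambda T(0,n)}$ is supermultiplicative, and each term is log-convex and non-increasing in $\lambda$. The bound $\gamma\le\mu\lambda$ follows from \eqref{e:llnT} and gives continuity at $0$. There are at most $(a+1)^n$ relays from $0$ to $n$, whence the rest of (i). For (ii), note that $T(0,2)\le\xi(0,1,1)+\min(\xi(0,1,2),\xi(1,1,2))$. Since $\max(p,q)\ge p+q-\sqrt{pq}$,
$$e^{-2\gamma(\lambda)}\ge\E e^{-\lambda T(0,2)}\ge e^{-2\theta(\lambda)}\big(2-e^{\theta(\lambda)-2\theta(\lambda/2)}\big).$$
By strict concavity of $\theta$, the function $2\theta(\lambda/2)-\theta(\lambda)$ is positive and increasing on $(0,+\infty)$.
\end{proof}

\begin{lemma}\label{l:U}
Let $\gs<\vartheta<+\infty$, and let $-k_0$ be the rightmost site occupied by $\eta$. For $\lambda\ge0$ and $y\ge1$,
$$\E e^{-\lambda U(y)}\le C(1+\lambda)^{-k_0}\exp\big(-y\min\{\theta(\lambda),\lambda/u(\vartheta)\}\big).$$
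Moreover, if $s\,u(\gs)<1$, then $\P(U(y)\le sy)\le Ce^{-cy}$.
\end{lemma}

\begin{proof}
If $\lambda\ge\Lambda(\vartheta)$, summing over the initial particles bounds the expectation by $e^{-\theta(\lambda)(y+k_0)}\sum_k\eta(-k)e^{-\vartheta(k-k_0)}$, and the series converges. The case $\lambda<\Lambda(\vartheta)$ follows from the case $\lambda=\Lambda(\vartheta)$ by Jensen's inequality. For the last claim, choose $\vartheta$ with $su(\vartheta)<1$ and apply Markov's inequality with $\lambda=\Lambda(\vartheta)$.
\end{proof}

\section{Proof of the criterion for the large deviations principle}\label{s:ldp}

\subsection{The rate function}\label{s:rate}

The following proposition is proved in Section~\ref{s:speedup}.

\begin{prop}\label{p:gamma}
The function $\gamma$ is real analytic on $(0,+\infty)$ and $C^\infty$ on $[0,+\infty)$, with $\gamma'(0)=\mu$ and
\begin{equation}\label{e:der}
\gamma'\asymp(1+\lambda)^{-1},\qquad-\gamma''\asymp(1+\lambda)^{-2},\qquad|\gamma'''|\le C(1+\lambda)^{-3}.
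\end{equation}
\end{prop}

From now on we define $I(b):=\sup_{\lambda\ge0}(b\gamma(\lambda)-\lambda)$, and we prove the three theorems for this function. It coincides with the function of \cite{BerRam}, by Theorem~\ref{t:ldp} and the uniqueness of rate functions.

Clearly $I=0$ on $[0,v]$. For $b\ge v$, the supremum is attained at the solution $\lambda=\lambda(b)$ of $\gamma'(\lambda)=1/b$. The map $b\mapsto\lambda(b)$ is a smooth increasing bijection from $[v,+\infty)$ to $[0,+\infty)$, analytic in the interior, and
\begin{equation}\label{e:legendre}
I'(b)=\gamma(\lambda),\qquad\lambda=bI'(b)-I(b),\qquad I''(b)=\frac1{b^3|\gamma''(\lambda)|}.
\end{equation}
Let $\lambda_u$ be the largest solution of $\lambda=u\gamma(\lambda)$. By strict concavity, $\lambda_u=0$ if $u\le v$, while $\lambda_u>0$ and $u\gamma'(\lambda_u)<1$ if $u>v$. In view of \eqref{e:legendre}, $b_u$ is well defined, $\lambda(b_u)=\lambda_u$, and
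\begin{equation}\label{e:Iu}
I_u(b)=\sup_{\lambda\ge\lambda_u}(b\gamma(\lambda)-\lambda)\qquad\text{for }b\ge u .
\end{equation}
The proof of Theorem~\ref{t:sharp} uses nothing else from the present section, so we may use that theorem below.

\begin{proof}[Proof of Theorem~\ref{t:reg} (a)]
Everything follows from \eqref{e:legendre} except the value of $I''(v)$. Start from one particle at the origin. For $x>0$, Theorem~\ref{t:sharp} shows that $\P(r_t\ge vt+x\sqrt t)$ tends to $\int_{x\sqrt{I''(v)}}^{+\infty}\varphi$. Comparing with the central limit theorem \cite[Theorem 1]{ComQuaRam} gives $I''(v)=\sigma^{-2}$.
\end{proof}

\subsection{The speed of the initial particles}

\begin{lemma}\label{l:init}
The following properties hold.
\begin{itemize}
\item[(i)] If $0<b<u(\gi)$, then $\P(U(\ceil{bt})>t)\le\exp(-e^{ct})$ for all large $t$. If $0<b<u(\gs)$, the same bound holds along a sequence $t\to+\infty$.
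\item[(ii)] If $\gi<\gs<+\infty$, there is $0<b<u(\gs)$ such that $\P(U(\ceil{bt})\le t)\to0$ along a sequence $t\to+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), write $b=u(\vartheta)$, and let $d:=\Lambda'(\vartheta)-b>0$ and $k:=\floor{dt}$. By Cram\'er's theorem \cite{DemZei}, the displacement of a walk at time $t$ is at least $\Lambda'(\vartheta)t$ with probability $e^{-\vartheta k+o(k)}$. Considering the particles that start in $[-k,0]$, we get
$$\P(U(\ceil{bt})>t)\le\exp\big(-H(k)e^{-\vartheta k+o(k)}\big),$$
which implies both claims.

For (ii), let $g:=\gs$ and $d:=\Lambda'(g)-u(g)>0$. Choose $0<\alpha_1<\alpha_2<1$ with $\gi<\alpha_1g$. Let $k\to+\infty$ along a sequence on which $H(k)\le e^{\alpha_1gk}$, and put $t:=\alpha_2k/d$. For a small $\epsilon>0$, let $\vartheta_\pm:=g\pm\epsilon$ and $b:=u(g)-\epsilon^2$. Splitting the first sum below at $j=\alpha_1k$, we find that
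$$\sum_{j\le k}\eta(-j)e^{-\vartheta_-j}\le e^{\epsilon\alpha_1k+o(k)},\qquad\sum_{j>k}\eta(-j)e^{-\vartheta_+j}\le e^{-\epsilon k+o(k)}.$$
Also, $(\Lambda(\vartheta_\pm)-\vartheta_\pm b)t=\pm\epsilon\alpha_2k+O(\epsilon^2)k$. Apply \eqref{e:chernoff} with $\vartheta_-$ to the particles starting in $[-k,0]$, and with $\vartheta_+$ to the others. This yields
$$\P(U(\ceil{bt})\le t)\le\big(e^{-\epsilon(\alpha_2-\alpha_1)k}+e^{-\epsilon(1-\alpha_2)k}\big)e^{O(\epsilon^2)k+o(k)},$$
which tends to $0$ if $\epsilon$ is small enough.
\end{proof}

The next lemma is a crude version of the slowdown lower bound of \cite{BerRam}.

\begin{lemma}\label{l:stop}
Let $b>0$, $m:=\ceil{bt}$ and $n:=m+\ceil{t^{2/3}}$. Along any sequence $t\to+\infty$ on which $\P(U(m)\le t)\to0$, we have $\P(r_t<n)\ge e^{-o(t)}$. If $b<v$, we also have $\P(m\le r_t<n)\ge e^{-o(t)}$.
\end{lemma}

\begin{proof}
By \eqref{e:chernoff}, with probability tending to one, $U(m)>t$ and $A(x,i,n)>t$ for all $1\le x<m$ and all $i$. If $b<v$, we may add the condition $U(1)+T(1,m)\le t$, by \eqref{e:llnT}. Independently, with probability at least $(ct^{-1/2})^{a(n-m)}=e^{-o(t)}$, we have $\xi(x,i,x+1)>t$ for all $m\le x<n$ and all $i$. On the intersection, $T_\eta(n)>t$, and $T_\eta(m)\le t$ if $b<v$.
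\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ldp}]
Assume that $\gs<+\infty$, and let $u:=u(\gs)$. By \eqref{e:rep} and Lemmas~\ref{l:gamma} and~\ref{l:U}, for $\vartheta>\gs$,
$$\E e^{-\lambda T_\eta(n)}\le Cn\exp\big(-n\min\{\gamma(\lambda),\lambda/u(\vartheta)\}\big).$$
If $\lambda\ge\lambda_u$, the minimum tends to $\gamma(\lambda)$ as $\vartheta\downarrow\gs$. Markov's inequality and \eqref{e:Iu} give
\begin{equation}\label{e:upper}
\limsup_{t\to+\infty}t^{-1}\log\P(r_t\ge bt)\le-I_u(b)\qquad\text{for }b\ge u .
\end{equation}

Suppose that $\gi=\gs$. Since $T_\eta\le U$, Lemma~\ref{l:init} (i) shows that $\P(r_t<bt)$ is superexponentially small for $b<u$. As $I_u$ vanishes at $u$ and is non-decreasing on $[u,+\infty)$, this and \eqref{e:upper} give the upper bound for closed sets.

We claim that \eqref{e:upper} is an equality, with a true limit, for $b>\max(u,v)$. By Theorem~\ref{t:sharp}, $t^{-1}\log\P(T(0,n)\le t)\to-I(b)$ whenever $t\to+\infty$ and $n/t\to b>v$. For $b\ge b_u$, the claim then follows from
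$$\P(r_t\ge bt)\ge\P(U(1)\le1)\,\P(T(1,\ceil{bt})\le t-1).$$
In the remaining case, $v<u<b<b_u$, write $b=(1-p)u+pb_u$, so that $I_u(b)=pI(b_u)$. For a small $\epsilon>0$, let $y:=\ceil{((1-p)u-\epsilon)t}$. Then
$$\P(r_t\ge(b-\epsilon)t)\ge\P(U(y)\le(1-p)t)\;\P(T(y,y+\ceil{pb_ut})\le pt)=e^{-tI_u(b)+o(t)},$$
because the first factor tends to one by Lemma~\ref{l:init} (i). The claim follows by continuity of $I_u$.

Since $I_u$ is strictly increasing on $[\max(u,v),+\infty)$, the claim gives the lower bound for neighborhoods of any $b>\max(u,v)$. For $u<b<v$, it is given by Lemmas~\ref{l:U} and~\ref{l:stop}. These points are dense in $[u,+\infty)$, where $I_u$ is continuous, so the lower bound holds for all open sets.

Conversely, let $\eta$ be arbitrary and suppose that the principle holds with a rate function $J$. By Lemma~\ref{l:init} (i) and the lower bound for the open sets $[0,b)$, we have $J=+\infty$ on $[0,u(\gs))$. The upper bound for the whole space gives $\inf J=0$, so $\gs<+\infty$. If $\gi<\gs$, take $b$ from Lemma~\ref{l:init} (ii) and $b<b'<u(\gs)$. Lemma~\ref{l:stop} then contradicts the upper bound for $[0,b']$.
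\end{proof}

\begin{remark}
The law of large numbers \eqref{e:lln} holds if and only if $u(\gs)\le v$. Sufficiency follows from \eqref{e:llnT}, \eqref{e:upper} and the Borel--Cantelli lemma, and necessity from Lemma~\ref{l:init} (i). This identifies the threshold for the breakdown observed in \cite[Theorem 3]{BerRam}.
\end{remark}

\section{Exact speedup probabilities}\label{s:speedup}

\subsection{An elementary slowdown estimate}

We need the following bound with some constant $K_0$, however large. In discrete time, a much sharper result is proved in \cite{CanKubNak1}.

\begin{lemma}\label{l:slow}
Let $J$ be the largest power of two not exceeding $\sqrt n$. There is a constant $K_0$ such that
$$\P(T(0,n)-T(0,J)>K_0n)\le Ce^{-c\sqrt n}.$$
\end{lemma}

\begin{proof}
Let $n'\le2n$ be the least multiple of $J$ with $n'\ge n$. For a power of two $j\le J$, call a dyadic interval $[lj,(l+1)j]\subset[J,n']$ {\it slow} if $A(x,1,(l+1)j)>j^2$ for all $(l-1)j\le x<lj$. Across an interval of length $j$ that is not slow, $T(0,\cdot)$ increases by at most $j^2$.

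By the central limit theorem for the walk, $\inf_j\P(\Sigma_{2j}\le j^2)>0$. So the intervals of length $j$ are slow independently, each with probability at most $e^{-2c_1j}$ for some $c_1>0$. The number $D_j$ of slow ones satisfies $\E e^{c_1jD_j}\le\exp(2ne^{-c_1j}/j)$. Hence, outside an event of probability $Ce^{-c\sqrt n}$,
$$D_J=0\qquad\text{and}\qquad c_1jD_j\le2ne^{-c_1j}/j+\sqrt n\quad\text{for all }j<J .$$
In that case, cover each unit interval of $[J,n']$ by the smallest dyadic interval containing it that is not slow. Such an interval has length one or has a slow half. Therefore $T(0,n')-T(0,J)\le2n+\sum_{j<J}4j^2D_j\le Cn$, the sum being over powers of two.
\end{proof}

\subsection{Definition of the renewal structure}

Let $K_1:=\max(K_0+1,4\mu)$. By \eqref{e:chernoff} and Lemma~\ref{l:gamma}, there is $c_0>0$ such that, for all $\lambda\ge0$ and $d\ge1$,
\begin{equation}\label{e:onerelay}
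\E[e^{-\lambda\Sigma_d};\,\Sigma_d\le2K_1d]\le\min\big(e^{-d/(16K_1)},e^{-\theta d}\big)\le e^{-(\gamma+2c_0)d}.
\end{equation}
Here the first term of the minimum is used for small $\lambda$, and the second otherwise. The number of relays from $0$ to $d$ with at most $\epsilon_0d$ legs is at most $(ea/\epsilon_0)^{\epsilon_0d}$. Fix $0<\epsilon_0<1$ so that this is at most $e^{c_0d}$, and let
$$K:=16K_1/\epsilon_0 .$$

A {\it source} of range $L\ge1$ is a vector $V$ with $0\le V(1)\le\dots\le V(L)<+\infty$. We put
$$T_V(n):=\min_{1\le x\le\min(L,n)}[V(x)+T(x,n)].$$
This is non-decreasing in $n$, and $T_V(y)\le T_V(x)+T(x,y)$. The {\it trivial source}, $L=1$ and $V(1)=0$, gives $T_V=T(1,\cdot)$. By translation, statements about sources therefore apply to every $T(l,\cdot)$. Define the events
\begin{align*}
F(m,n)&:=\{T(m,y)\le K(y-m)\text{ for all }m\le y\le n\},\\
B_V(m)&:=\{T_V(x)+A(x,i,y)>T_V(m)+K(y-m)\text{ for all }1\le x<m<y\text{ and all }i\},\\
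B(l,m)&:=\{T(l,x)+A(x,i,y)>T(l,m)+K(y-m)\text{ for all }l\le x<m<y\text{ and all }i\}.
\end{align*}
The first says that the front issued from $m$ stays ahead of a line. The other two say that the older particles stay behind that line forever.

We call $m$ a {\it cut point at horizon $n$} if $L<m<n$ and $B_V(m)\cap F(m,n)$ occurs. Let $G_V(n)$ be the event that there is no such point. For $l<n$, let
$$G(l,n):=F(l,n)\cap\bigcap_{l<m<n}\big(B(l,m)\cap F(m,n)\big)^c,\qquad M(l,n):=G(l,n)\cap B(l,n).$$
These two events depend only on the particles born in $[l,n)$. Likewise, $G_V(m)$ and $B_V(m)$ depend only on $V$ and on the particles born in $[1,m)$.

\begin{lemma}\label{l:decomp}
The first cut point at horizon $n$ is $m$ if and only if $G_V(m)\cap B_V(m)\cap F(m,n)$ occurs, and then $T_V(n)=T_V(m)+T(m,n)$. Moreover, $F(0,n)$ is the disjoint union, over $k\ge0$ and $0=m_0<\dots<m_k<n$, of the events
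\begin{equation}\label{e:pieces}
M(m_0,m_1)\cap\dots\cap M(m_{k-1},m_k)\cap G(m_k,n).
\end{equation}
On the event \eqref{e:pieces}, $T(0,n)=T(m_0,m_1)+\dots+T(m_k,n)$, and $B(0,n)$ is equivalent to $B(m_k,n)$.
\end{lemma}

\begin{proof}
On $F(m,n)$, the events $F(l,n)$ and $F(l,m)$ are equivalent for $l<m$, by subadditivity. This gives the description of the first cut point.

Let $m$ be a cut point and $m<y\le n$. A relay with a leg from $x<m$ to $z\in(m,y]$ reaches $z$ strictly after $T_V(m)+K(z-m)\ge T_V(m)+T(m,z)$, so it is not optimal for $T_V(y)$. Hence $T_V(y)=T_V(m)+T(m,y)$.

Next, $B_V(m')$ is equivalent to $B(m,m')$ for $m<m'\le n$. Indeed, the conditions with $x\ge m$ coincide by the last identity. Those with $x<m$ follow from $B_V(m)$, since $T_V(m')\le T_V(m)+K(m'-m)$. So the cut points after $m$ are exactly the cut points of $T(m,\cdot)$. Applying these facts to $T(0,\cdot)$, $T(m_1,\cdot)$, and so on, proves the rest.
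\end{proof}

\subsection{Existence of cut points}

The next proposition is the main estimate of the paper.

\begin{prop}\label{p:gap}
For each $L$ there are $c,C$ such that, for every source $V$ of range $L$, $n>L$ and $\lambda\ge0$,
$$e^{\gamma n}\,\E\big[e^{-\lambda T_V(n)};\,T_V(n)\le K_1n,\ G_V(n)\big]\le Ce^{-cn}\,W,\qquad W:=\sum_{x\le L}e^{\gamma x-\lambda V(x)}.$$
\end{prop}

\begin{proof}
By Lemma~\ref{l:gamma}, $e^{\gamma n}\E e^{-\lambda T_V(n)}\le W$. So we may assume that $n$ is large in terms of $L$, and in particular that $n\ge2L$. For a relay $\pi$ from some $x_0\le L$ to $n$, let $O_\pi$ be the event that $\pi$ is the unique relay attaining $T_V(n)$. Since $\xi$ has a density, these events form a partition up to a null set.

\smallskip
{\it Step 1: Relays with few legs.} On $O_\pi\cap\{T_V(n)\le K_1n\}$, the duration of $\pi$ is at most $2K_1(n-x_0)$. By \eqref{e:onerelay} and the choice of $\epsilon_0$, the relays with at most $\epsilon_0(n-x_0)$ legs contribute at most $e^{-c_0n/2}W$.

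Now fix $\pi=(x_0,\dots,x_k)$ with $k\ge\epsilon_0n/2$, and condition on the variables $\xi(x,i,z)$ that enter its duration. Write $\P_\pi$ for the conditional law, and call the remaining variables {\it free}. Let $t_j$ be $V(x_0)$ plus the duration of the first $j$ legs, and assume $t_k\le K_1n$. It is enough to prove that
\begin{equation}\label{e:goal}
\P_\pi(O_\pi\cap G_V(n))\le e^{-cn}\,\P_\pi(O_\pi).
\end{equation}
Indeed, multiplying by $e^{\gamma n-\lambda t_k}$, integrating and summing over $\pi$ then gives a contribution of at most $e^{-cn}W$.

\smallskip
{\it Step 2: Good points.} Define two non-decreasing functions from $\{1,\dots,n\}$ to $[0,K_1n]$ by
$$t^-(x):=\max\{t_j;\,x_j\le x\},\qquad t^+(y):=\min\{t_j;\,x_j\ge y\},$$
with $\max\emptyset:=0$. On $O_\pi$ we have $T_V(x_j)=t_j$, hence $T_V\ge t^-$. Call $m\in\{x_1,\dots,x_k\}\cap(L,n)$ {\it good} if
$$t^-(m)-t^-(x)\le K(m-x)\quad\text{and}\quad t^+(y)-t^+(m)\le K(y-m)\qquad\text{for }1\le x\le m\le y\le n .$$
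The second condition fails for at most $K_1n/K$ integers $m$. To see this, take the least such $m$ and a corresponding $y$, then the least such $m\ge y$, and so on. This covers all failures by disjoint intervals $[m,y)$ across which $t^+$ increases by more than $K(y-m)$. The first condition is symmetric. So there are at least $\epsilon_0n/2-L-1-\epsilon_0n/8\ge\epsilon_0n/4$ good points. They do not depend on the free variables. For a good $m$, the event $F(m,n)$ occurs, because $T(m,y)\le t^+(y)-t^+(m)$.

\smallskip
{\it Step 3: Uncovered good points are cut points.} We group the free variables into sequences attached to sites. A particle $(x,i)$ not used by $\pi$ gives the sequence $(\xi(x,i,z))_{z>x}$, attached to $x$. The particle $(x_j,i_j)$ gives the sequence $(\xi(x_j,i_j,z))_{z>x_{j+1}}$, attached to $x_{j+1}$. Each site of $[1,n)$ carries $a$ sequences, except $x_0$, which carries $a-1$. We add independent sequences so that every integer $x<n$ carries exactly $a$.

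Let $R_x$ be the largest $d\ge0$ such that, in one of the sequences attached to $x$, the first $d$ terms have sum at most $Kd$. The $R_x$ are i.i.d. By \eqref{e:chernoff} and \eqref{e:line}, they have exponential tails and $\P(R_x=0)>0$. Call $m$ {\it covered} if $x+R_x>m$ for some $x\le m$.

Suppose that $O_\pi$ occurs and that $m$ is good and not covered. Consider a particle $(x,i)$ with $x<m$, and let $x'$ be the site to which its sequence is attached. Since $m$ is a point of $\pi$, we have $x'\le m$. For $y>m$ we have $y-x'>R_{x'}$, so
$$T_V(x)+A(x,i,y)>t^-(x')+K(y-x')\ge T_V(m)+K(y-m).$$
Thus $B_V(m)$ occurs and $m$ is a cut point.

It follows that all good points are covered on $O_\pi\cap G_V(n)$. The event that they are all covered is decreasing in the free variables, while $O_\pi$ is increasing. By Harris' inequality,
$$\P_\pi(O_\pi\cap G_V(n))\le\P_\pi(O_\pi)\,\P_\pi(\text{all good points are covered}).$$

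{\it Step 4: The cost of covering.} For a given $m$, let $D:=\inf\{d\ge0;\,R_{m-d}>d\}$. Then $\P(D=d)\le Ce^{-cd}$ and $\P(D=+\infty)=\prod_{d\ge0}\P(R_0\le d)>0$. So there is $c_2>0$ with $\E[e^{c_2(D+1)};\,D<+\infty]\le1$.

We show by induction on $j$ that any given set of $j$ points is entirely covered with probability at most $e^{-c_2j}$. Let $m$ be its largest point. If $m$ is covered, then $D=d$ for some finite $d$. At least $j-d-1$ points of the set lie to the left of $m-d$, and their being covered is independent of $\{D=d\}$. The probability is therefore at most $\sum_d\P(D=d)e^{-c_2(j-d-1)}\le e^{-c_2j}$. Applying this to the good points gives \eqref{e:goal}.
\end{proof}

\subsection{Properties of the renewal structure}

For $n\ge1$ and $\lambda\ge0$, let $p_n$, $q_n$ and $z_n$ be the integrals of $e^{\gamma n-\lambda T(0,n)}$ over $M(0,n)$, $G(0,n)$ and $F(0,n)$ respectively. Thus $p_n\le q_n\le z_n\le1$. By Lemma~\ref{l:decomp},
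\begin{equation}\label{e:renewal}
z_n=\sum_{l=1}^n\rho_{n-l}\,q_l,\qquad\text{where }\rho_0:=1,\quad\rho_n:=\sum_{l=1}^np_l\,\rho_{n-l}.
\end{equation}
On $F(0,n)$ we have $T(0,J)\le K\sqrt n$, so Lemma~\ref{l:slow} gives $\P(F(0,n),\,T(0,n)>K_1n)\le Ce^{-c\sqrt n}$. Combining this with Proposition~\ref{p:gap} for the trivial source, and with $\gamma-K_1\lambda\le-\mu\lambda$, we get
\begin{equation}\label{e:tails}
q_n\le C\big(e^{-cn}+e^{-\mu\lambda n-c\sqrt n}\big).
\end{equation}
More generally, for each $j\ge0$,
\begin{equation}\label{e:moments}
\E\big[((1+\lambda)T(0,n))^j\,e^{\gamma n-\lambda T(0,n)};\,G(0,n)\big]\le C_j\,n^je^{-c\sqrt n}.
\end{equation}
Indeed, $T:=T(0,n)$ is at most $Kn$ on $G(0,n)$, and $(\lambda T)^j\le j!(2n)^je^{\lambda T/(2n)}$. We then use \eqref{e:tails} at $\lambda$ and at $\lambda':=\lambda-\lambda/(2n)$, noting that $n(\gamma(\lambda)-\gamma(\lambda'))\le\gamma(\lambda)-\gamma(\lambda/2)\le C$ by concavity and Lemma~\ref{l:gamma}.

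Let $\bP_\lambda$ be the measure on pairs $(N,S)$, the length and the duration of a piece, defined by
$$\bP_\lambda(N=n,\,S\in ds):=e^{\gamma n-\lambda s}\,\P(M(0,n),\,T(0,n)\in ds).$$
Note that $S\le KN$.

\begin{lemma}\label{l:proba}
For every $\lambda\ge0$, $\bP_\lambda$ is a probability measure. There is $\delta>0$, independent of $\lambda$, such that
\begin{equation}\label{e:minor}
\bP_\lambda(N=1,\,S\in ds)\ge\delta(1+\lambda)\,ds\qquad\text{on }[0,(1+\lambda)^{-1}].
\end{equation}
\end{lemma}

\begin{proof}
The event $M(0,1)$ occurs if $T(0,1)\le1$ and $\sum_{1<z\le y}\xi(0,i,z)>K(y-1)$ for all $y\ge2$ and all $i$. The second condition has positive probability by \eqref{e:line}. It is independent of $T(0,1)$, whose density is bounded below on $[0,1]$. Since $e^\gamma\asymp1+\lambda$, this proves \eqref{e:minor}.

As $\rho_nq_1\le z_{n+1}\le1$, the sequence $\rho_n$ is bounded, so $\sum_np_n\le1$. Suppose that $\lambda>0$ and $\sum_np_n<1$. By \eqref{e:tails}, $p_n$ and $q_n$ decay exponentially, hence so do $\rho_n$ and $z_n$. Decomposing according to the first cut point and using Proposition~\ref{p:gap}, we obtain, with $z_0:=1$,
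$$e^{\gamma n}\E e^{-\lambda T(0,n)}\le\sum_{m=1}^n\big(Ce^{-cm}+e^{-\mu\lambda m}\big)z_{n-m}.$$
The right side decays exponentially, which contradicts the definition of $\gamma$. So $\sum_np_n=1$ for $\lambda>0$. The case $\lambda=0$ follows from \eqref{e:tails} by dominated convergence.
\end{proof}

By \eqref{e:moments}, every moment of $N$ and of $(1+\lambda)S$ under $\bP_\lambda$ is bounded uniformly in $\lambda$, and the mixed moments $\bE_\lambda[N^iS^j]$ are continuous on $[0,+\infty)$.

\begin{proof}[Proof of Proposition~\ref{p:gamma}, except for the value of $\gamma'(0)$]
Lemma~\ref{l:proba} says that
\begin{equation}\label{e:implicit}
\bE_0\,e^{\gamma(\lambda)N-\lambda S}=1 .
\end{equation}
If $\lambda>0$, then $N$ and $S$ have exponential tails under $\bP_\lambda$. So $(\lambda',y)\mapsto\bE_0e^{yN-\lambda'S}$ is analytic near $(\lambda,\gamma(\lambda))$, with a positive derivative in $y$. By the implicit function theorem, $\gamma$ is analytic on $(0,+\infty)$. With $Y:=\gamma'N-S$, differentiating \eqref{e:implicit} gives
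$$\gamma'\,\bE_\lambda N=\bE_\lambda S,\qquad\gamma''\,\bE_\lambda N=-\bE_\lambda Y^2,\qquad\gamma'''\,\bE_\lambda N=-3\gamma''\,\bE_\lambda[NY]-\bE_\lambda Y^3 .$$
The upper bounds in \eqref{e:der} follow from the moment bounds, and the lower bounds from \eqref{e:minor}. By induction, each $\gamma^{(k)}$ is a polynomial in the mixed moments and in $1/\bE_\lambda N$. It therefore extends continuously to $\lambda=0$, and $\gamma$ is $C^\infty$ on $[0,+\infty)$.
\end{proof}

\begin{lemma}\label{l:z}
Uniformly in $\lambda\ge0$, $z_n$ converges to $z:=\sum_lq_l/\bE_\lambda N$. Moreover, $z\ge c$ and $|z'(\lambda)|\le C/(1+\lambda)$.
\end{lemma}

\begin{proof}
Consider all probability sequences $(p_n)_{n\ge1}$ with $p_1\ge\delta$ and $p_n\le Ce^{-c\sqrt n}$. The series $Q(\zeta):=\sum_{k\ge0}\zeta^k\sum_{n>k}p_n$ form a compact subset of the Banach algebra of power series with summable coefficients. Since $(1-\zeta)Q(\zeta)=1-\sum_np_n\zeta^n$ and $p_1>0$, $Q$ has no zero in the closed unit disc. By Wiener's lemma $Q$ is invertible, and by continuity of inversion the series $1/Q$ form a compact set. Now $\rho_n$ is the sum of the coefficients of $1/Q$ up to degree $n$. Hence $\rho_n\to1/Q(1)=1/\bE_\lambda N$ uniformly. The convergence of $z_n$ follows from \eqref{e:renewal} and \eqref{e:tails}. The bounds on $z$ follow from $q_1\ge\delta$, \eqref{e:der} and \eqref{e:moments}.
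\end{proof}

\subsection{A local limit estimate}

Let $\Q_{n,\lambda}$ be the probability measure with density $z_n^{-1}e^{\gamma n-\lambda T(0,n)}$ on $F(0,n)$, and let
$$s_n:=\sqrt{n|\gamma''|}\asymp\frac{\sqrt n}{1+\lambda},\qquad\beta_n:=\lambda s_n,\qquad X_n:=\frac{T(0,n)-n\gamma'}{s_n}.$$

\begin{lemma}\label{l:local}
Under $\Q_{n,\lambda}$, the law of $X_n$ is the sum of a measure with a density $\varphi_{n,\lambda}$ and of a positive measure of mass $O(1/n)$. Moreover, $\varphi_{n,\lambda}\to\varphi$ in $L^1(\R)$ and in $L^\infty(\R)$. Both statements are uniform in $\lambda\ge0$.
\end{lemma}

\begin{proof}
We let $\lambda$ depend on $n$ in an arbitrary way. For fixed $y\ge0$, by \eqref{e:der} and Lemma~\ref{l:z},
$$\Q_{n,\lambda}[e^{-yX_n}]=\frac{z_n(\lambda+y/s_n)}{z_n(\lambda)}\exp\Big(-n\Big[\gamma\Big(\lambda+\frac y{s_n}\Big)-\gamma(\lambda)-\frac y{s_n}\gamma'(\lambda)\Big]\Big)\longrightarrow e^{y^2/2}.$$
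So the laws of $X_n$, weighted by $e^{-x}$ and normalized, have Laplace transforms converging near $0$ to that of $\mathcal N(-1,1)$. They converge weakly to that law. Removing the weight, we see that $X_n$ converges in law to $\mathcal N(0,1)$.

By Lemma~\ref{l:decomp}, the pieces can be sampled under $\Q_{n,\lambda}$ as follows. The last one has length $l$ with probability $\rho_{n-l}q_l/z_n$. Given $l$, the others are independent of it. They are the initial terms of an i.i.d.\ sequence with law $\bP_\lambda$, conditioned on a partial sum of the lengths being equal to $n-l$. By \eqref{e:minor}, we may mark each term of the i.i.d.\ sequence with probability $\delta$, so that a marked term has $N=1$ and $S$ uniform on $[0,(1+\lambda)^{-1}]$.

Let $k:=\floor{n/(4\sup_\lambda\bE_\lambda N)}$. By \eqref{e:tails}, $l\le n/2$ with probability $1-O(1/n)$. By Chebyshev's inequality, with probability $1-O(1/n)$ the first $k$ terms of the i.i.d.\ sequence have total length at most $n/2$ and carry at least $\delta k/2$ marks. For $l\le n/2$, the probability $\rho_{n-l}$ of the conditioning event is bounded below. So at least $cn$ pieces are marked, outside an event of $\Q_{n,\lambda}$-probability $O(1/n)$.

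Given the lengths and the marks, the durations are independent. If there are at least $cn$ marks, $X_n$ thus has an independent summand made of at least $cn$ i.i.d.\ uniform variables on an interval of length $\asymp n^{-1/2}$. By Fourier inversion, this summand has a density that is bounded and Lipschitz, with uniform constants. The same is then true of the density $\varphi_{n,\lambda}$ of $X_n$ restricted to that event. Weak convergence and equicontinuity give pointwise convergence to $\varphi$. Convergence in $L^1$ follows by Scheff\'e's lemma, and in $L^\infty$ by the Lipschitz bound.
\end{proof}

At $\lambda=0$, the lemma shows that $T(0,n)/n\to\gamma'(0)$ in probability, conditionally on an event of probability $z_n(0)\ge c$. By \eqref{e:llnT}, $\gamma'(0)=\mu$. This completes the proof of Proposition~\ref{p:gamma}.

Let $P_n(s):=\P(T(0,n)\le s,\,F(0,n))$ and $x:=(s-n\gamma')/s_n$. By Lemma~\ref{l:local},
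$$P_n(s)=z_n\,e^{\lambda s-\gamma n}\Big(\int_0^{+\infty}e^{-\beta_ny}\varphi_{n,\lambda}(x-y)\,dy+O(1/n)\Big).$$
Note that $\Psi(\beta_n)\asymp(1+\beta_n)^{-1}\ge cn^{-1/2}$, and that $\int_0^{+\infty}e^{-\beta y}|f(y)|dy\le\min(\|f\|_1,\|f\|_\infty/\beta)$ for any $f$. We deduce that, uniformly in $\lambda\ge0$,
\begin{align}
P_n(s)&\le C\,\Psi(\beta_n)\,e^{\lambda s-\gamma n}&&\text{for all }n\ge1,\ s\in\R,\label{e:Pupper}\\
P_n(s)&=(z+o(1))\,\Psi(\beta_n)\,e^{\lambda s-\gamma n}&&\text{as }n\to+\infty\text{ and }x\to0.\label{e:Psharp}
\end{align}
For bounded $n$, \eqref{e:Pupper} is just Markov's inequality. A change of variables in the integral defining $\Psi$ also gives
\begin{equation}\label{e:Psi}
1\le\Psi(\beta_{n-m})/\Psi(\beta_n)\le\sqrt{n/(n-m)}\qquad\text{for }0\le m<n .
\end{equation}

\subsection{Proof of Theorem~\ref{t:sharp}}

We first treat random sources, and then approximate the initial particles by a source.

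\begin{prop}\label{p:source}
Let $V$ be a random source of range $L$, independent of the $\xi(x,i,z)$. Let $w:=(1+\lambda)^{-\kappa}$ with $\kappa\in\Z$, and assume that $\E e^{\gamma x-\lambda V(x)}\le Cw$ for all $x\le L$ and $\lambda\ge0$.
\begin{itemize}
\item[(i)] For $n>L$, $t\le2\mu n$ and $\lambda\ge0$, we have $\P(T_V(n)\le t)\le Cw\,\Psi(\beta_n)e^{\lambda t-\gamma n}$.
\item[(ii)] There is a continuous function $h_V\le Cw$ on $[0,+\infty)$, with $h_V(0)=1$, such that for $t=n\gamma'(\lambda)$ and $n\to+\infty$, uniformly in $\lambda\ge0$,
$$\P(T_V(n)\le t)=(h_V(\lambda)+o(w))\,\Psi(\beta_n)\,e^{\lambda t-\gamma n}.$$
\end{itemize}
\end{prop}

\begin{proof}
For $m>L$, let $\Gamma_m:=G_V(m)\cap B_V(m)$ and $\alpha_m(\lambda):=\E[e^{\gamma m-\lambda T_V(m)};\,\Gamma_m]$. Define $h_V:=z\sum_m\alpha_m$. By Lemma~\ref{l:decomp},
$$\sum_{L<m<n}\alpha_m(0)z_{n-m}(0)=1-\P(G_V(n)),$$
and $\P(G_V(n))\to0$ by Proposition~\ref{p:gap} and \eqref{e:llnT}. Hence $\sum_m\alpha_m(0)<+\infty$ and $h_V(0)=1$. Splitting according to whether $T_V(m)\le K_1m$, and using Proposition~\ref{p:gap},
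\begin{equation}\label{e:alpha}
\alpha_m(\lambda)\le Cwe^{-cm}+e^{-\mu\lambda m}\alpha_m(0)\le Cw\,(e^{-cm}+\alpha_m(0)).
\end{equation}
So $h_V$ is continuous and at most $Cw$. By Lemma~\ref{l:decomp} again,
$$\P(T_V(n)\le t)=\sum_{L<m<n}\E\big[P_{n-m}(t-T_V(m));\,\Gamma_m\big]+\P(T_V(n)\le t,\,G_V(n)).$$
Let $t\le2\mu n$. If $m\ge n/2$, then $T_V(m)\le t$ implies $T_V(m)\le K_1m$. By Markov's inequality and Proposition~\ref{p:gap}, the last term and the terms with $m\ge n/2$ add up to at most $Cwe^{-cn}e^{\lambda t-\gamma n}$, which is negligible. By \eqref{e:Pupper} and \eqref{e:Psi}, a term with $m<n/2$ is at most $C\alpha_m\Psi(\beta_n)e^{\lambda t-\gamma n}$. With \eqref{e:alpha}, this proves (i), and it reduces (ii) to the study of a fixed $m$.

Let $t=n\gamma'\le\mu n$. On the event $\{(1+\lambda)T_V(m)\le n^{1/4}\}$, we can apply \eqref{e:Psharp} to $P_{n-m}(t-T_V(m))$, with $x=O(n^{-1/4})$. In view of \eqref{e:Pupper} and \eqref{e:Psi}, it remains to check that
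$$\E\big[e^{\gamma m-\lambda T_V(m)};\,(1+\lambda)T_V(m)>n^{1/4}\big]=o(w)$$
uniformly in $\lambda$. For $\lambda\le1$, this holds because $T_V(m)$ is finite. For $\lambda\ge1$, the left side is at most $e^{-n^{1/4}/4}e^{\gamma(\lambda)m}\E e^{-\lambda T_V(m)/2}$. This is at most $C_me^{-n^{1/4}/4}w$, since $\gamma(\lambda)-\gamma(\lambda/2)\le C$ and $w(\lambda/2)\asymp w(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $\lambda:=\lambda(b)$ with $b=n/t\in\cB$. By \eqref{e:legendre},
$$t=n\gamma',\qquad\gamma n-\lambda t=tI(b),\qquad\beta_n=\big(I'(b)-I(b)/b\big)\sqrt{t/I''(b)} .$$
Let $w:=(1+\lambda)^{-k_0}$. By Lemma~\ref{l:U}, Proposition~\ref{p:source} applies with this $w$ to the source $(U(1),\dots,U(L))$. We write $T_L$ and $h_L$ for the corresponding $T_V$ and $h_V$.

We first find $\mu'>\mu$ such that, for all $y\ge1$ and $\lambda\in\lambda(\cB)$,
\begin{equation}\label{e:far}
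\E\big[e^{\gamma y-\lambda U(y)};\,U(y)\le\mu'y\big]\le Cwe^{-cy}.
\end{equation}
Given $\lambda_1>\lambda_u$, choose $\vartheta>\gs$ with $\lambda_1/u(\vartheta)>\gamma(\lambda_1)$. By concavity of $\gamma$, the difference $\lambda/u(\vartheta)-\gamma(\lambda)$ is bounded away from zero on $[\lambda_1,+\infty)$. So Lemmas~\ref{l:gamma} (ii) and~\ref{l:U} give \eqref{e:far} on this interval, for any $\mu'$. This is enough when $u\ge v$. If $u<v$, then $\lambda_u=0$, and we choose $\mu'>\mu$ with $\mu'u<1$. The last claim of Lemma~\ref{l:U} then gives \eqref{e:far} for all small $\lambda$ as well.

Let $D_L:=\{T_1(y)>\mu'y\text{ for some }y>L\}$, so that $\P(D_L)\to0$ by \eqref{e:llnT}. If $T_\eta(n)<T_L(n)$, the minimum in \eqref{e:rep} is attained at some $y>L$. Then $U(y)<T_1(y)$, because $T_L(n)\le T_1(y)+T(y,n)$. Therefore
\begin{multline*}
0\le\P(T_\eta(n)\le t)-\P(T_L(n)\le t)\\ \le\P(T_\eta(n)\le t,\,D_L)+\sum_{L<y\le n}\P\big(U(y)\le\mu'y,\ U(y)+T(y,n)\le t\big).
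\end{multline*}
All our hitting times are non-decreasing functions of independent copies of $\xi$. By Harris' inequality, the first term on the right is at most $\P(D_L)\P(T_\eta(n)\le t)$.

For $y\le n/2$ and $s\le t$, Proposition~\ref{p:source} (i) for the trivial source, with $\kappa=-1$, gives $\P(T(y,n)\le s)\le C\Psi(\beta_n)e^{\lambda s-\gamma(n-y)}$. For $y>n/2$ we use the bound $e^{\lambda s-\gamma(n-y)}$. By \eqref{e:far}, the sum is at most $(Ce^{-cL}+o(1))w\Psi(\beta_n)e^{\lambda t-\gamma n}$, with $c,C$ independent of $L$. So the ratio
$$f_n(\lambda):=\frac{\P(T_\eta(n)\le t)}{w\,\Psi(\beta_n)\,e^{\lambda t-\gamma n}}$$
satisfies, for each large $L$ and uniformly on $\lambda(\cB)$,
$$\frac{h_L}w-o(1)\le f_n\le\frac{h_L/w+Ce^{-cL}+o(1)}{1-\P(D_L)} .$$
One value of $L$ shows that $f_n$ is bounded for large $n$, and hence that $h_L/w$ is bounded uniformly in $L$. It follows that $\limsup_n\sup_\lambda|f_n-h_L/w|\to0$ as $L\to+\infty$. So $f_n$ and $h_L/w$ converge uniformly to the same continuous function $f$, and $f(0)=1$ if $u<v$.

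Finally, $T_\eta\le T_1$ gives $f\ge h_1/w$. Keeping only the term $m=2$ in the definition of $h_1$,
$$h_1\ge z\,p_1\,e^{\gamma}\,\E e^{-\lambda U(1)}\ge c\,e^{\gamma-(k_0+1)\theta}\ge cw .$$
Hence $f\ge c$, and \eqref{e:sharp} holds with $h_\eta(b):=(wf)(\lambda(b))$.
\end{proof}

\section{Slowdowns and the singularity at the typical velocity}\label{s:sing}

By \eqref{e:tails}, $\bE_0N^k\le(Ck^2)^k$ for all $k\ge1$. We first show that the delay $S-\mu N$ has almost as heavy a tail as this bound allows.

\begin{lemma}\label{l:delay}
For all large $n$, $\bP_0(S-\mu N\ge\mu n)\ge\exp(-C\sqrt n\log^2n)$.
\end{lemma}

\begin{proof}
Let $\ell:=\ceil{\sqrt n\log n}$ and $m:=n+\ell$. Consider the following conditions, for all labels $i$.
\begin{enumerate}
\item $F(0,n)$ occurs and $T(0,n)\le2\mu n$.
\item $A(x,i,y)>Ky$ for $0\le x<n$ and $y\ge m$.
\item $A(x,i,y)>Ky$ for $n\le x\le m$ and $y\ge x+2$. Moreover, $\xi(x,i,x+1)\le1$ for $n\le x<m$, and $3\mu n\le\xi(m,i,m+1)\le4\mu n$.
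\end{enumerate}
The first has probability at least $c$, by Lemma~\ref{l:z} and \eqref{e:llnT}. By \eqref{e:chernoff}, the second fails with probability at most $an\sum_{d\ge\ell}\exp(-d^2/(8K(n+d)))=o(1)$. The third is independent of the other two. Each of the $a(\ell+1)$ particles involved satisfies it with probability at least $c/n$, by the tail of $\xi$ applied to its first two steps and by \eqref{e:line} applied to the later ones. So all three conditions hold with probability at least $\exp(-C\sqrt n\log^2n)$.

In that case $T(0,m+1)\le6\mu n+\ell\le Kn$, so that $F(0,m+1)$ and $B(0,m+1)$ occur. The last leg of the optimal relay to $m+1$ must start at $m$, whence $T(0,m+1)-T(0,m)\ge3\mu n$. Let $[l,m+1]$ be the last piece in the decomposition of Lemma~\ref{l:decomp}. Then $M(l,m+1)$ occurs, and this piece has duration at least $3\mu n$ and length at most $2n$. The probability of this is at most
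$$\sum_{l=0}^m\rho_l(0)\,\bP_0(N=m+1-l,\ S-\mu N\ge\mu n)\le\bP_0(S-\mu N\ge\mu n).\qedhere$$
\end{proof}

We say that a formal power series, in one or several variables, is {\it of class $s\ge0$} if its coefficients of total degree $k\ge1$ are bounded by $C^kk^{sk}$. We write $[\lambda^k]$ for the coefficient of $\lambda^k$.

\begin{proof}[Proof of Theorem~\ref{t:reg} (b)]
Let $\hat\gamma$ be the Taylor series of $\gamma$ at $0$. We have $I'=\gamma\circ\lambda(\cdot)$, where $\lambda(\cdot)$ is both the inverse of $1/\gamma'$ and equal to $bI'-I$, and $\lambda'(v)\ne0$. By Lemma~\ref{l:gevrey} of the appendix, the Taylor series of $I$ at $v$ is of class $s$ if and only if $\hat\gamma$ is. We must therefore show that $\hat\gamma$ is of class $1$, and of no class $s<1$.

Differentiate \eqref{e:implicit} $k$ times at $\lambda>0$ and let $\lambda\downarrow0$. By continuity of the mixed moments,
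\begin{equation}\label{e:formal}
\bE_0\big[\,[\lambda^k]\exp(\hat\gamma(\lambda)N-\lambda S)\big]=0\qquad\text{for all }k\ge1 .
\end{equation}
In other words, $y=\hat\gamma(\lambda)$ is the formal solution without constant term of
$$\sum_{i+j\ge1}\frac{\bE_0[N^i(-S)^j]}{i!\,j!}\,y^i\lambda^j=0 .$$
Since $S\le KN$ and $\bE_0N^k\le(Ck^2)^k$, this series is of class $1$. Its coefficient of $y$ is positive. By Lemma~\ref{l:gevrey}, $\hat\gamma$ is of class $1$.

Suppose now that $\hat\gamma$ is of class $s<1$. We may assume $s\ge1/2$. Let $\psi(\lambda):=\hat\gamma(\lambda)-\mu\lambda$ and $Y:=\mu N-S$. In the notation of Lemma~\ref{l:appell} of the appendix, \eqref{e:formal} reads $\bE_0H_k(Y,N)=0$. By that lemma, for all large even $k$, the norms in $L^k(\bP_0)$ satisfy
$$\|Y\|_k\le C\big(\sqrt k\,\|\sqrt N\|_k+k^{1+s}\big)\le C(k^{3/2}+k^{1+s})\le Ck^{1+s}.$$
But Lemma~\ref{l:delay} with $n:=\floor{k^2/\log^4k}$ gives $\|Y\|_k\ge ck^2/\log^4k$, a contradiction.
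\end{proof}

\section{Appendix: two lemmas on power series}

The first lemma is classical (see \cite{Kom} for the version for functions). We recall the short argument.

\begin{lemma}\label{l:gevrey}
Formal series of class $s$ are stable under differentiation, products and composition, and under taking inverse or implicit functions when the relevant linear part is invertible.
\end{lemma}

\begin{proof}
Differentiation and products are immediate. Let $f$ be a formal map of class $s$ without constant term, and fix $k$. For $2\le j\le k$, its coefficients of degree $j$ are bounded by $R^{j-1}$, where $R:=Ck^s$. So $Rf(\cdot/R)$ has the same linear part as $f$, and its coefficients of degrees $2,\dots,k$ are bounded by one. This conjugation commutes with composition and inversion, and coefficients of degree larger than $k$ do not affect those of degree $k$. By the method of majorants for convergent series, the conjugated composite or inverse has coefficients of degree $k$ bounded by $C^k$. Undoing the conjugation gives the bound $C^kR^{k-1}$. An implicit equation $\Phi(\lambda,y)=0$ is solved by inverting $(\lambda,y)\mapsto(\lambda,\Phi(\lambda,y))$.
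\end{proof}

For $\psi(\lambda)=-\lambda^2/2$, the polynomials in the next lemma are the Hermite polynomials.

\begin{lemma}\label{l:appell}
Let $\psi$ be a real formal series of class $s$ with no terms of degree $0$ or $1$, and let $H_k(y,n):=k!\,[\lambda^k]\exp(\lambda y+n\psi(\lambda))$. There is $A$ such that, for all large even $k$, all $y\in\R$ and all $n\ge0$,
$$H_k(y,n)\ge(y/2)^k-(10y_0)^k,\qquad y_0:=A\big(\sqrt{kn}+k^{1+s}\big).$$
\end{lemma}

\begin{proof}
We may replace $\psi$ by its truncation $\psi_k$ at degree $k$, which satisfies $|\psi_k(\lambda)|\le C|\lambda|^2$ for complex $|\lambda|\le ck^{-s}$. Given a small $\epsilon>0$, we can therefore choose $A$ so that $n|\psi_k(\lambda)|\le\epsilon k$ for $|\lambda|\le4k/y_0$.

If $|y|\le y_0$, Cauchy's estimate on the circle $|\lambda|=k/y_0$ gives $|H_k(y,n)|\le(e^2y_0)^k$, which is enough.

If $|y|>y_0$, put $\lambda=ke^\zeta/y$ in Cauchy's formula. For any real $x$,
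$$\frac{H_k(y,n)}{y^k}=\frac{k!}{2\pi k^k}\int_{-\pi}^\pi e^{k\chi(x+i\omega)}d\omega,\qquad\chi(\zeta):=e^\zeta-\zeta+\frac nk\,\psi_k(ke^\zeta/y).$$
The last term of $\chi$ is real on the real axis and bounded by $\epsilon$ on $\{\operatorname{Re}\zeta\le\log4\}$. Its first three derivatives are thus $O(\epsilon)$ on $\{\operatorname{Re}\zeta\le1\}$. So we can take for $x$ a real zero of $\chi'$ with $x=O(\epsilon)$. Then $\chi(x)\ge1-\epsilon$, $\chi''(x)=1+O(\epsilon)$, and, for $|\omega|\le\pi$,
\begin{align*}
\chi(x+i\omega)-\chi(x)&=-\chi''(x)\omega^2/2+O(|\omega|^3),\\
\operatorname{Re}\chi(x+i\omega)-\chi(x)&=e^x(\cos\omega-1)+O(\epsilon\omega^2)\le-c\omega^2 .
\end{align*}
By Laplace's method, the integral equals $(1+o(1))e^{k\chi(x)}\sqrt{2\pi/(k\chi''(x))}$ as $k\to+\infty$, uniformly in $y$ and $n$. By Stirling's formula, $H_k(y,n)/y^k\ge ce^{-\epsilon k}\ge2^{-k}$ for large $k$. Since $k$ is even, the lemma follows.
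\end{proof}

\end{document}
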